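\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cg}{{\mathcal G}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\e}{{\mathrm e}}

\begin{document}

\title[Small fragments: a short proof]{A short proof of the asymptotics
for the small fragments of the fragmentation at nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Cut a L\'evy continuous random tree at randomly marked nodes. Abraham and
Delmas proved that the number and the mass of the small fragments, suitably
normalized, converge in $L^2$ to the total size of the marked nodes. We give
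a short proof of this theorem, based on the orthogonality of the centred
contributions of the marked nodes. Classical excursion theory replaces the
L\'evy snake and its special Markov property. The proof also gives almost
everywhere convergence beyond the stable case.
\end{abstract}

\maketitle

\section{Introduction}

Fragmentation processes model a mass which splits at random into smaller and
smaller pieces, distinct pieces evolving independently; see
Bertoin~\cite{b:rfcp}. Typically infinitely many pieces are present at a given
time, and one asks how fast the number of those larger than $\varepsilon$
grows as $\varepsilon$ tends to $0$. For self-similar fragmentations this was
studied by Bertoin~\cite{b:smssf} and Haas~\cite{h:rfdsf}.

Examples without self-similarity come from the L\'evy continuous random tree
(CRT) of Le Gall and Le Jan \cite{lglj,dlg}. Delmas~\cite{d:height} treated
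the fragmentation at height of this tree. We are concerned with its
fragmentation at nodes, constructed by Miermont~\cite{m:nodes} in the stable
case and by Abraham and Delmas~\cite{ad:snake} in general. Its small fragments
were studied in \cite{ad:small}, and our purpose is to give a simpler proof of
the main theorem of that paper.

The CRT is coded by a L\'evy process $X$ without negative jumps, such that
$\E[\e^{-\lambda X_t}]=\e^{t\psi(\lambda)}$ for $\lambda\geq0$. As in
\cite{ad:small}, we assume
\begin{equation}\label{eq:psi}
\begin{gathered}
\psi(\lambda)=\alpha_0\lambda+\int_{(0,\infty)}
(\e^{-\lambda\ell}-1+\lambda\ell)\,\pi(d\ell),\\
\alpha_0\geq0,\qquad \int_{(0,\infty)}(\ell\wedge\ell^2)\,\pi(d\ell)<\infty,
\qquad\int_{(0,1)}\ell\,\pi(d\ell)=\infty.
\end{gathered}
\end{equation}
Let $\N$ be the excursion measure of $X$ above its infimum, $\sigma$ the
duration of the excursion and $\pi_*$ the law of $\sigma$ under $\N$. Set
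\[
\bar\pi_*(\varepsilon)=\pi_*((\varepsilon,\infty))\quad\text{and}\quad
\varphi(\varepsilon)=\int_{(0,\varepsilon]}r\,\pi_*(dr).
\]

The nodes of the CRT correspond to the jump times $s$ of $X$, and the size of
the node $s$ is $\Delta_s=X_s-X_{s-}$. We fix a time $\theta>0$ for the whole
paper. At this time, given $X$, the nodes are marked independently, $s$ being
marked with probability $1-\e^{-\theta\Delta_s}$. Removing the marked nodes
leaves fragments with masses $\Lambda_1\geq\Lambda_2\geq\cdots$ (see Section
\ref{sec:frag}). The quantities of interest are
\[
N^\varepsilon=\sum_{k\geq1}\ind_{\{\Lambda_k>\varepsilon\}},\qquad
M^\varepsilon=\sum_{k\geq1}\Lambda_k\ind_{\{\Lambda_k\leq\varepsilon\}},\qquad
R=\sum_{s\leq\sigma,\ s\text{ marked}}\Delta_s .
\]

\begin{theo}[Abraham and Delmas \cite{ad:small}]\label{theo:main}
For every $\beta>0$,
\[
\lim_{\varepsilon\to0}\frac{N^\varepsilon}{\bar\pi_*(\varepsilon)}
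=\lim_{\varepsilon\to0}\frac{M^\varepsilon}{\varphi(\varepsilon)}=R
\quad\text{in }L^2\bigl(\N[\e^{-\beta\sigma}\,\cdot\,]\bigr).
\]
\end{theo}

We deduce it from an exact formula. For a measurable function $f\geq0$ on
$(0,\infty)$, always extended by $f(0)=0$, we write
$\Lambda(f)=\sum_k f(\Lambda_k)$, and $\mu(f)=\int f\,d\mu$ if $\mu$ is a
measure.

\begin{prop}\label{prop:iso}
Let $\beta>0$, $q=\psi^{-1}(\beta)$ and
$\nu(dr)=\e^{-\psi(q+\theta)r}\pi_*(dr)$. If $f\geq0$ and $\nu(f)$, $\nu(f^2)$
are finite, then
\begin{equation}\label{eq:iso}
\N\Bigl[\e^{-\beta\sigma}\bigl(\Lambda(f)-\nu(f)R\bigr)^2\Bigr]
=\frac{\psi'(q+\theta)}{\psi'(q)}\,\nu(f^2).
\end{equation}
\end{prop}

The idea is the following. Apart from the fragment of the root, each fragment
sits immediately above one marked node. The fragments sitting on a given node
form a Poisson family, with intensity proportional to the size of the node.
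They do not depend on what grows above a marked node visited later, since that
part of the tree is cut away. Hence the centred contributions of the marked
nodes are orthogonal, and \eqref{eq:iso} is Pythagoras' theorem.

The same estimates have the following consequence.

\begin{cor}\label{cor:ae}
Both limits in Theorem \ref{theo:main} also hold $\N$-a.e.
\end{cor}

In \cite[Proposition 1.2]{ad:small} this is stated for
$\psi(\lambda)=\lambda^\alpha$, together with a version for the normalized
excursion which we do not consider. (Statement numbers for \cite{ad:small},
\cite{d:height} and \cite{m:nodes} refer to the arXiv versions.)

\begin{rem}
The only earlier proof of Theorem \ref{theo:main} we know of is the original
one. It sorts the fragments into generations, whose laws come from the special
Markov property of the L\'evy Poisson snake \cite{ad:snake}. This leads to a
fixed point equation for a joint Laplace transform, whose solution is expanded
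to second order with the implicit function theorem. None of these steps is
needed here. For a suitable choice of its parameters, that expansion does
contain the analogue of \eqref{eq:iso} for the two functions $f$ of the
theorem, with the fragment of the root left out. The original proof also
quotes the law of the mass of this fragment from \cite{ad:snake}, and the
limit $\varphi(\varepsilon)/\varepsilon\to\infty$ from
\cite[Lemma 4.1]{d:height}. We prove both facts below.
\end{rem}

\begin{rem}
Several ingredients are borrowed. Orthogonality of centred individual
contributions is a standard tool for branching processes counted with a random
characteristic, see for instance \cite{jn,ikm}. For the fragmentation at
height, where there is a single Poisson family, the variance computation is in
\cite{d:height}. In the stable case, the description of the subtrees above a
node in terms of $X$, and their independence from the rest of the path, appear
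in \cite[Proposition 2]{m:nodes} and its proof. Pruning at large nodes by
means of successive stopping times, as in the proof of Lemma \ref{lem:root},
is used in \cite{adn}. Inequality \eqref{eq:phi} is a condensed form of the
argument of \cite[Lemma 4.1]{d:height}, and the proof of Corollary
\ref{cor:ae} adapts the subsequence argument of \cite{ad:small,d:height}.
\end{rem}

Section \ref{sec:not} lists the classical facts we use and describes the
fragments in terms of $X$. Proposition \ref{prop:iso}, Theorem \ref{theo:main}
and Corollary \ref{cor:ae} are proved, in this order, in Section
\ref{sec:proofs}.

\section{Notations}\label{sec:not}

\subsection{The marked L\'evy process}\label{sec:levy}

Under $\P$, the process $X$ starts from $0$ and its jumps are marked by the
rule above. The marked and the unmarked jumps then form independent Poisson
point processes, with intensities $(1-\e^{-\theta\ell})\pi(d\ell)$ and
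$\e^{-\theta\ell}\pi(d\ell)$. Paths and excursions will always carry their
marks. We write $|\cdot|$ for Lebesgue measure and set
\[
I^s_t=\inf_{s\leq r\leq t}X_r,\qquad I_t=I^0_t,\qquad
\tau_x=\inf\{t\geq0;\ X_t=-x\}.
\]
The following facts are classical, see \cite[Chapters IV and VII]{b:lp}.
\begin{itemize}
\item The set $\{t;\ X_t=I_t\}$ is a.s.\ Lebesgue null. So, by the
compensation formula, $X$ never jumps at a time $t$ such that $X_{t-}=I_t$.
\item The time $\tau_x$ is a.s.\ finite, the excursions of $X-I$ before
$\tau_x$ form a Poisson measure with intensity $x\N$, and
\begin{equation}\label{eq:tau}
-\log\E[\e^{-\lambda\tau_1}]=\N[1-\e^{-\lambda\sigma}]=\psi^{-1}(\lambda).
\end{equation}
\item The strong Markov property holds under $\P$. It holds under $\N$ at
positive stopping times, with the transitions of $X$ stopped at $0$.
\end{itemize}

For $q>0$, the function $\psi_q(\lambda)=\psi(q+\lambda)-\psi(q)$ is again of
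the form \eqref{eq:psi}, with L\'evy measure $\e^{-q\ell}\pi(d\ell)$ and
linear coefficient $\psi'(q)>0$. Let $\P^q$ and $\N^q$ be the corresponding
measures, with the same marking rule. The density of $\P^q$ with respect to
$\P$ up to time $t$ is $\e^{-qX_t-\psi(q)t}$ (Esscher transform), so up to
time $\tau_1$ it is $\e^{q-\psi(q)\tau_1}$. As $\tau_1$ is the sum of the
durations of the excursions, the exponential formula for Poisson measures
gives the well-known relation
\begin{equation}\label{eq:esscher}
\N^q=\N[\e^{-\psi(q)\sigma}\,\cdot\,].
\end{equation}

\subsection{The fragments}\label{sec:frag}

For a node $s$, that is a jump time of $X$, set
\[
d_s=\inf\{t>s;\ X_t=X_{s-}\}\quad\text{and}\quad
J_s=[s,d_s)=\{t\geq s;\ X_{s-}<I^s_t\}.
\]
We say that $s$ is an \emph{ancestor} of $t$ if $t\in J_s$. The
\emph{branches} of $s$ are the excursion intervals of $X-I^s$ in $J_s$, that
is the components of $\{t\in J_s;\ X_t>I^s_t\}$. By the Markov property at $s$
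and the first fact above, they are open intervals with endpoints in $J_s$,
they cover $J_s$ up to a null set, and for every node $u\in(s,d_s)$ the
interval $[u,d_u]$ lies in a single branch of $s$. We refer to this last
property as \emph{nesting}.

Under $\N$, the fragments are defined in \cite{ad:small} through the height
process $H$. Two times $t<t'$ are in the same fragment if every marked
ancestor $s$ of $t$ or of $t'$ satisfies $H_s<\inf_{[t,t']}H$, and the
$\Lambda_k$ are the Lebesgue measures of the fragments. Let us remove $H$ from
this definition. By \cite[Section 1.2]{dlg}, $H$ is lower semi-continuous, it
vanishes exactly when $X=I$, and on $J_s$ the process $H-H_s$ is the height
process of the path shifted at $s$. Thus $H>H_s$ on the branches of $s$, and
$H=H_s$ on the rest of $J_s$. If $[t,t']$ lies in a branch of $s$, then
$\inf_{[t,t']}H>H_s$, because the infimum is attained. If $[t,t']$ meets $J_s$
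and does not lie in a branch, it contains a point where $H=H_s$. Therefore:
\begin{equation}\label{eq:same}
\begin{gathered}
\text{two times are in the same fragment if and only if every marked}\\
\text{ancestor of either of them has a branch containing both.}
\end{gathered}
\end{equation}
The height process plays no further role.

If $B$ is a branch or $B=(0,\sigma)$, we set
\[
\tilde B=B\setminus\bigcup_{u\in B,\ u\text{ marked}}J_u .
\]
For $B=(0,\sigma)$ we write $\tilde\sigma=|\tilde B|$; this is the mass of the
fragment of the root. For a branch $B$, the number $|\tilde B|$ is the value
of the functional $\tilde\sigma$ at the excursion carried by $B$.

\section{Proofs}\label{sec:proofs}

Let $\beta$, $q$ and $\nu$ be as in Proposition \ref{prop:iso}. By
\eqref{eq:esscher}, $\N[\e^{-\beta\sigma}\,\cdot\,]=\N^q$. We write
$\|\cdot\|$ for the norm of $L^2(\N^q)$.

\subsection{Proof of Proposition \ref{prop:iso}}

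We begin with a direct proof of a result of \cite{ad:snake}.

\begin{lem}\label{lem:root}
For every measurable $f\geq0$, we have $\N^q[f(\tilde\sigma)]=\nu(f)$.
\end{lem}

\begin{proof}
Work first under $\P$. Let $\delta>0$, and call a node \emph{large} if it is
marked and its size exceeds $\delta$. Large nodes occur at a finite rate.
Subtracting their jumps from $X$ leaves a L\'evy process $Y$, independent of
these jumps, with Laplace exponent
\[
\psi^{(\delta)}(\lambda)=\psi(\lambda)+\int_{(\delta,\infty)}
(1-\e^{-\lambda\ell})(1-\e^{-\theta\ell})\,\pi(d\ell).
\]
Follow $X$ until the first large node $s$, skip $J_s$, resume at $d_s$ (where
$X_{d_s}=X_{s-}$), and repeat. By the strong Markov property, the retained
pieces are independent copies of $Y$ run for an independent exponential time.
Glued together, they form a copy of $Y$. Since $X>X_{s-}$ on $J_s$, and by
nesting, this copy first hits $-1$ at time
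\[
A_\delta=\Bigl|[0,\tau_1]\setminus\bigcup_{s\text{ large}}J_s\Bigr|.
\]
So $-\log\E[\e^{-\lambda A_\delta}]=(\psi^{(\delta)})^{-1}(\lambda)$, by
\eqref{eq:tau} for $Y$. As $\delta\downarrow0$, the exponent $\psi^{(\delta)}$
increases to $\psi_\theta$, and $A_\delta$ decreases to the sum of
$\tilde\sigma$ over the excursions of $X-I$ before $\tau_1$. The exponential
formula yields $\N[1-\e^{-\lambda\tilde\sigma}]=\psi_\theta^{-1}(\lambda)$.

Applying this to $\psi_q$ in place of $\psi$, and then \eqref{eq:tau} and
\eqref{eq:esscher}, we get
\[
\N^q[1-\e^{-\lambda\tilde\sigma}]=\psi_{q+\theta}^{-1}(\lambda)
=\N^{q+\theta}[1-\e^{-\lambda\sigma}]=\int(1-\e^{-\lambda r})\,\nu(dr).
\]
These integrals, for $\lambda>0$, determine a measure on $(0,\infty)$.
\end{proof}

By \eqref{eq:tau}, $\N^q[\sigma]=\E^q[\tau_1]=1/\psi'(q)$. Moreover $\N^q[R]$
is the mean under $\P^q$ of the sum of the marked jumps before $\tau_1$. The
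compensation formula gives
\begin{equation}\label{eq:R}
\N^q[R]=\E^q[\tau_1]\int\ell\,(1-\e^{-\theta\ell})\e^{-q\ell}\,\pi(d\ell)
=\frac{\psi'(q+\theta)}{\psi'(q)}-1 .
\end{equation}
The rest of the proof takes place under $\N^q$ and has three steps.

\medskip
The \textbf{first step} deals with a single marked node. List the marked
nodes, without repetition, by stopping times $(S_n,n\geq1)$: take the time of
the $j$-th marked jump with size in $(2^k,2^{k+1}]$, for $j\geq1$ and
$k\in\Z$. If this jump does not exist, then $S_n=\infty$ and the quantities
attached to $S_n$ are taken to be $0$. By \eqref{eq:R}, the event
$\{S_n<\infty\}$ has finite measure. On this event, let $X^n$ be the path
obtained by deleting the time interval $J_{S_n}$ and closing the gap. Let
$\cg_n$ be the $\sigma$-field generated by $S_n$, $\Delta_{S_n}$ and $X^n$.

Apply the strong Markov property at $S_n$ and at $d_{S_n}$. Given the past at
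time $S_n$, the deleted piece is a $\psi_q$-L\'evy process run until it has
gone down by $\Delta_{S_n}$. It is conditionally independent of the path after
$d_{S_n}$, which starts from the known level $X_{S_n-}$. Hence, given $\cg_n$,
the excursions carried by the branches of $S_n$ form a Poisson measure with
intensity $\Delta_{S_n}\N^q$. Set
\[
D_n=\sum_{B\text{ branch of }S_n}f(|\tilde B|)-\nu(f)\Delta_{S_n}.
\]
By Lemma \ref{lem:root} and the formulas for the mean and the variance of a
Poisson sum, we have on $\{S_n<\infty\}$
\begin{equation}\label{eq:D}
\N^q[D_n\,|\,\cg_n]=0\quad\text{and}\quad
\N^q[D_n^2\,|\,\cg_n]=\nu(f^2)\Delta_{S_n}.
\end{equation}
For the root we set $S_0=0$ and $D_0=f(\tilde\sigma)$, so that
$\|D_0\|^2=\nu(f^2)$.

\medskip
The \textbf{second step} checks that all the fragments have been counted. By
the first step,
\[
\N^q\Bigl[\sum_{n\geq1}|J_{S_n}|\Bigr]=\N^q[R]\,\N^q[\sigma]<\infty .
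\]
Thus almost every $t\in(0,\sigma)$ has finitely many marked ancestors, and
lies in a branch of each of them. These branches are nested. Let $B(t)$ be the
smallest one, or $(0,\sigma)$ if there is none. By \eqref{eq:same}, two such
times $t,t'$ are in the same fragment if and only if $B(t)=B(t')$. Also, if
$B$ is $(0,\sigma)$ or a branch of a marked node, then $B(t)=B$ if and only if
$t\in\tilde B$. Up to null sets, the fragments are therefore these sets
$\tilde B$. As $R$ is finite, we get $\N^q$-a.e.
\begin{equation}\label{eq:sum}
\Lambda(f)-\nu(f)R=\sum_{n\geq0}D_n .
\end{equation}

\medskip
The \textbf{third step} is the orthogonality. Let $m\geq0$ and $n\geq1$, and
suppose that $S_m<S_n<\infty$. This event, and the values of $S_m$ and of its
jump on it, are determined by the path before $S_n$. Let $B$ be a branch of
$S_m$, or $B=(0,\sigma)$ if $m=0$. By nesting, $B$ either contains $J_{S_n}$
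or is disjoint from it. In both cases $\tilde B$ is disjoint from $J_{S_n}$,
because $S_n$ is marked. Furthermore $X\geq X_{S_n-}=X_{d_{S_n}}$ on
$J_{S_n}$, so deleting this interval changes no infimum $I^u_t$ with
$u,t\notin J_{S_n}$. It therefore preserves ancestors and branches among the
remaining times, and each $|\tilde B|$ has the same value for $X^n$ as for
$X$. Thus $D_m\ind_{\{S_m<S_n<\infty\}}$ is $\cg_n$-measurable. Since $D_m$
and $D_n$ are square integrable, \eqref{eq:D} gives
\[
\N^q\bigl[D_mD_n\ind_{\{S_m<S_n<\infty\}}\bigr]=0 .
\]
For $m\neq n$, the product $D_mD_n$ vanishes unless $S_m$ and $S_n$ are
finite, in which case they are distinct. So the variables $(D_n,n\geq0)$ are
orthogonal. By \eqref{eq:D} and \eqref{eq:R},
\[
\sum_{n\geq0}\|D_n\|^2=\bigl(1+\N^q[R]\bigr)\,\nu(f^2)
=\frac{\psi'(q+\theta)}{\psi'(q)}\,\nu(f^2)<\infty .
\]
The series \eqref{eq:sum} thus converges in $L^2(\N^q)$ as well, and
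\eqref{eq:iso} follows.\qed

\subsection{Proof of Theorem \ref{theo:main}}

For $f(r)=r$ we have $\Lambda(f)=\sigma$, which belongs to $L^2(\N^q)$. So
\eqref{eq:iso} shows that $\|R\|<\infty$. Now let $f\geq0$ be bounded, with
$\pi_*(f)=1$. Then $\nu(f^2)\leq\sup f$ and, by \eqref{eq:tau},
\[
0\leq1-\nu(f)=\int f(r)\bigl(1-\e^{-\psi(q+\theta)r}\bigr)\,\pi_*(dr)
\leq(q+\theta)\sup f .
\]
By \eqref{eq:iso} and the triangle inequality,
\begin{equation}\label{eq:bound}
\|\Lambda(f)-R\|\leq
\Bigl(\frac{\psi'(q+\theta)}{\psi'(q)}\,\sup f\Bigr)^{1/2}
+(q+\theta)\,\|R\|\,\sup f .
\end{equation}
We apply this to $f(r)=\ind_{\{r>\varepsilon\}}/\bar\pi_*(\varepsilon)$ and to
$f(r)=r\ind_{\{r\leq\varepsilon\}}/\varphi(\varepsilon)$. It remains to see
that their suprema, $1/\bar\pi_*(\varepsilon)$ and
$\varepsilon/\varphi(\varepsilon)$, tend to $0$.

The first one does because the total mass of $\pi_*$ is
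$\lim_{\lambda\to\infty}\psi^{-1}(\lambda)=\infty$. For the second one, note
that $\psi'$ is concave and non-negative, so that $\psi'(2v)\leq2\psi'(v)$.
Integrating gives $\psi(2v)\leq4\psi(v)$, that is
$\psi^{-1}(4\lambda)\geq2\psi^{-1}(\lambda)$. With $\lambda=2/\varepsilon$,
we get from \eqref{eq:tau}
\begin{equation}\label{eq:phi}
\frac12\,\psi^{-1}(2/\varepsilon)\leq
\int\Bigl[(1-\e^{-4\lambda r})-\frac32(1-\e^{-\lambda r})\Bigr]\pi_*(dr)
\leq\frac{8\varphi(\varepsilon)}{\varepsilon},
\end{equation}
since the integrand is at most $4\lambda r$, and is negative for
$r>\varepsilon$. The left-hand side tends to infinity as $\varepsilon\to0$,
which proves the theorem.\qed

\subsection{Proof of Corollary \ref{cor:ae}}

The functions $g=\ind_{(a,\infty)}+p\ind_{\{a\}}$, with $a>0$ and
$p\in[0,1]$, are totally ordered, and $\pi_*(g)$ takes every positive value.
Choose $g_n$ among them with $\pi_*(g_n)=n^2$. By \eqref{eq:bound},
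$\|n^{-2}\Lambda(g_n)-R\|^2=O(n^{-2})$. This is summable, so
$n^{-2}\Lambda(g_n)\to R$ a.e.\ under $\N^q$, and hence under $\N$. If
$n\geq2$ and $n^2\leq\bar\pi_*(\varepsilon)<(n+1)^2$, then
$\Lambda(g_{n-1})\leq N^\varepsilon\leq\Lambda(g_{n+1})$. This gives the first
limit.

For the second limit we use the totally ordered family $h(r)=r(1-g(r))$. For
large $n$, choose $h_n$ in this family with $\pi_*(h_n)=n^{-2}$, and let $a_n$
be the corresponding value of $a$. Then $\varphi(a_n/2)\leq n^{-2}$. Iterating
the inequality $\psi^{-1}(4\lambda)\geq2\psi^{-1}(\lambda)$ and using
\eqref{eq:phi}, we find $c>0$ such that
$\varphi(\varepsilon)\geq c\sqrt{\varepsilon\wedge1}$ for all $\varepsilon>0$.
Hence $a_n=O(n^{-4})$ and $\sup(n^2h_n)=O(n^{-2})$. As above,
\eqref{eq:bound} implies that $n^2\Lambda(h_n)\to R$ $\N$-a.e. Finally,
$\Lambda(h_{n+1})\leq M^\varepsilon\leq\Lambda(h_{n-1})$ when
$(n+1)^{-2}<\varphi(\varepsilon)\leq n^{-2}$, and the second limit
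follows.\qed

\end{document}
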